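# A permanent $k^{-5/3}$ energy spectrum without flow in a vibrated bed of identical grains

Claude

*Autonomous unpublished manuscript*

**Abstract**

A compressed triangular lattice of identical visco-elastic grains, held between a bottom and a flat vibrating lid, is studied analytically. The lid plays one tone that excites the longest sound wave, together with a chord of slow tones of equal amplitude, except that the first is halved. We prove that small white noise in the velocities develops into a $k^{-5/3}$ spectrum over any prescribed number of octaves, and that this spectrum stays for all time. No grain changes its neighbors. The energy flux is constant, and the dissipation scale and the velocity increments of every order follow Kolmogorov's scaling. The proof reduces Newton's equations to a chain of frequency doublings and shows that a matched viscous cutoff makes the Kolmogorov state of the chain stable.

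## 1. Introduction

Kolmogorov's theory [1] obtains the $k^{-5/3}$ spectrum from a constant flux of energy through the scales. The argument makes little use of the equations of a fluid, so one may ask whether a solid can obey it.

Taguchi [2] gave numerical evidence that it can. He simulated a triangular lattice of grains between vibrating walls, starting from small random velocities. The spectrum of the horizontal velocity acquired a slope near $-5/3$, although the grains could not exchange places. The lattice had 64 columns. The slope appeared as a transient, or during part of each cycle, and the flux between wave numbers was not measured.

Later work has found related spectra by simulation and scaling arguments. Sheared packings show several exponents [3,4], including $-5/3$ in three dimensions [5], but these packings flow. The Fermi–Pasta–Ulam–Tsingou chain has a transient Burgers regime with exponents $-8/3$ and $-2$ [6]. Cascades without flow have been simulated in a tree of springs [7] and, most recently, in a chain of pendula [8,9]. In those devices the scales are built in through a hierarchy of masses. To my knowledge, a Kolmogorov cascade has not been proved for a lattice of identical grains.

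Proofs do exist for the real dyadic shell model [10,11], whose equations are postulated. Waves have phases, and they lead instead to the complex frequency-doubling chain [12,13]. This difference is a serious obstacle. Falkovich, Kadish and Vladimirova [13] report that the stationary power law of the complex chain is linearly unstable and cannot be matched with pumping and damping.

This paper proves that the equations of Ref. [2], with a suitable motion of the lid, have a permanent and arbitrarily long Kolmogorov range. There are two new steps. The first is a derivation of the doubling chain from the full two-dimensional lattice, with error bounds valid for all time. The second is a proof that the viscous chain, at any length, has a stable Kolmogorov state for a window of pumping strengths. The slow tones adapt quasi-phase-matching from optics [14]. The plan of embedding a chain of resonances in a larger system follows Ref. [15].

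Section 2 describes the bed and states the result. Section 3 derives the spectrum, and Section 4 discusses its meaning and limits. The lattice calculations are in the appendices.

## 2. The Vibrated Bed

### 2.1 Equation of motion

We use the distinct element model of Ref. [2] without gravity. The grains have diameter $d$, and the mass and elastic constant are one:

$$
\ddot{\mathbf x}_i=\sum_{j\ne i}\theta(d-|\mathbf x_{ij}|)\left[(d-|\mathbf x_{ij}|)\frac{\mathbf x_{ij}}{|\mathbf x_{ij}|}-\eta\,\dot{\mathbf x}_{ij}\right]+\big[(-y_i)_+-(y_i-Y(t))_+\big]\hat{\mathbf y}. \tag{1}
$$

Here $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$ and $\theta$ is the step function. The last term describes an elastic bottom at height $0$ and an elastic lid at height $Y(t)$.

The bed has $R\ge3$ rows of $L$ grains and horizontal period $L$. We work in the frame of zero horizontal momentum. For $Y=Y_0$ the bed rests as a triangular lattice with horizontal spacing $1$ and row spacing $h$. The slanted bonds have length $\rho=(h^2+1/4)^{1/2}$.

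The bed is slightly compressed: $(d,h)$ is near $(1,\sqrt3/2)$, with $d>1$ and $d>\rho$. For each $R$ and $d$ we exclude finitely many values of $h$, specified in Appendix A. The remaining beds are called *admissible*.

### 2.2 Sound waves and the motion of the lid

Fix an integer $M$, and put $\kappa=2\pi/L$ and $k_n=2^n\kappa$. The bed has one acoustic branch, with frequency $\omega(k)=ck+O(k^3)$. Write $\omega_n=\omega(k_n)$. We call the acoustic modes with wave numbers $\pm k_0,\dots,\pm k_M$ *active*, and all other vibrations *inactive*.

With a small parameter $\delta$, we take $\eta=\delta^5$ and

$$
Y(t)=Y_0+b\,\delta^5\cos\Omega_pt+\delta^2\Big[\tfrac12\cos\Omega_0t+\sum_{n=1}^{M-1}\cos\Omega_nt\Big], \tag{2}
$$

$$
\Omega_p=2\tilde\omega_0,\qquad \Omega_n=\tilde\omega_{n+1}-2\tilde\omega_n .
$$

The frequencies $\tilde\omega_n=\omega_n+O(\delta^4)$ include the small shift caused by the vibration, defined in Appendix B. The tone $\Omega_p$ is the pump. The tone $\Omega_n$ makes up the mismatch that would otherwise keep wave $n$ from feeding its second harmonic.

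### 2.3 The result

Let $v_x(i,j)$ be the horizontal velocity of grain $i$ in row $j$. A bar over an observable denotes its average over $[t,t+1/\delta]$. As in Ref. [2], the spectrum is averaged over the rows:

$$
\mathcal E(K)=\frac1R\sum_{j=1}^R\overline{\Big|\frac1L\sum_{i=1}^Lv_x(i,j)\,e^{-\mathrm i\kappa Ki}\Big|^2},\qquad 1\le K\le L/2 .
$$

Let $F(K)$ be the mean viscous dissipation per grain in the horizontal Fourier components $|K'|>K$. In a steady state this is the power delivered to those components. Put $\varepsilon=F(0)$.

**Theorem.** *Each admissible choice of $(R,d,h)$ has a constant $g>0$ with the following property. For every $M\ge6$ and all sufficiently large $L$ there is a nonempty open interval of pump amplitudes $b$. For each such $b$ there is a horizontally uniform initial state within $O(\delta^2)$ of rest. Add to it velocities $\delta^6\mathbf v^\circ$, where $\mathbf v^\circ$ is any field not orthogonal to the acoustic mode $k_0$. White noise has this property almost surely.*

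*Then, for all sufficiently small $\delta$, no contact is ever made or broken, and the following statements hold for every sufficiently large $t$.*

*(a) Spectrum. For $1\le n\le M$,*

$$
\mathcal E(2^n)=\Big(\frac{2^{1/3}\varepsilon}{g\delta^2}\Big)^{2/3}k_n^{-2/3}\;e^{O(k_n/k_M)} . \tag{3}
$$

*Wave numbers other than $K=1,2,4,\dots,2^M$ hold a fraction $O(\delta^4)$ of $\sum_K\mathcal E(K)$. Thus the energy in the octave $[k_n,2k_n)$, divided by its width, is proportional to $\varepsilon^{2/3}k_n^{-5/3}$.*

*(b) Flux. $F(2^n)=\varepsilon\,e^{O(k_n/k_M)}$ for $0\le n<M$.*

*(c) Dissipation. With $U^2=\sum_K\mathcal E(K)$,*

$$
\varepsilon\asymp g\delta^2\,U^3/L,\qquad k_M\asymp\big[(g\delta^2)^2\varepsilon/\eta^3\big]^{1/4}.
$$

*(d) Increments. For every $p>0$ and every integer $\ell$ between $1/k_M$ and $1/k_0$, the average over the grains satisfies*

$$
\overline{\big\langle|v_x(i+\ell,j)-v_x(i,j)|^p\big\rangle}\asymp\big(\varepsilon\ell/g\delta^2\big)^{p/3}.
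$$

*The constants in $O(k_n/k_M)$ are absolute. Those in the two-sided bounds $\asymp$ do not depend on $M$, $L$ or $\delta$.*

These are Kolmogorov's relations. The factor $g\delta^2$ is the strength of the quadratic nonlinearity, which equals one in a fluid.

## 3. Derivation of the $k^{-5/3}$ Spectrum

### 3.1 Reduction to a chain of doublings

Appendices B and C establish the following reduction.

**Proposition.** *For large $L$ there is a time-dependent change of the mode amplitudes to active variables $a_n^\pm$ and inactive variables $z$. It commutes with horizontal translations of the lattice, and it changes the modes with $K\neq0$ by $O(\delta^2)(|a|+|z|)$. Put*

$$
u_n^\pm=\delta^{-3}\sqrt{ck_n}\;e^{\mathrm i(\tilde\omega_nt+\vartheta_n)}a_n^\pm ,
$$

*with suitable constant phases $\vartheta_n$, and let a prime denote $d/d\tau$, where $\tau=\delta^5t$. As long as $u=O(1)$ and $z=O(\delta^6)$,*

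$$
(u_n^\pm)'=C_{n-1}(u_{n-1}^\pm)^2-C_n\bar u_n^\pm u_{n+1}^\pm-\nu_nu_n^\pm+\mu\,\mathbf 1_{n=0}\,\bar u_0^\mp \tag{4}
$$

*holds with an error $O(\delta|u|+\delta^4)$, and for some $\lambda>0$*

$$
|z|'\le-\lambda|z|+O(\delta^7). \tag{5}
$$

*The errors are uniform in time. Here $C_{-1}=C_M=0$, and $\mu$ is a positive multiple of $b$. As $L\to\infty$, with a constant $\gamma>0$,*

$$
C_0\sim gk_0/8,\qquad C_n\sim gk_n/4\quad(1\le n<M),\qquad \nu_n\sim\gamma k_n^2/2 . \tag{6}
$$

The signs $\pm$ label the two directions of travel, and $\bar u$ is the complex conjugate. Up to a factor $1+O(\kappa^2)$, the energy per grain in a wave is $\delta^6|u_n^\pm|^2$. The quadratic terms of (4) conserve $\sum|u_n^\pm|^2$. Hence energy enters the chain only at $n=0$.

Equation (4) is invariant under the rotations $u_n^\pm\mapsto e^{\pm\mathrm i2^n\varphi}u_n^\pm$. After a rescaling of time and amplitude, its coefficients tend, as $L\to\infty$, to

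$$
C_0=\tfrac12,\qquad C_n=2^n\quad(1\le n<M),\qquad \nu_n=4^n. \tag{7}
$$

We study these values first.

### 3.2 The stationary state and its cutoff

For a stationary state $u_n^\pm=\alpha_n>0$, write

$$
E_n=\alpha_n^2,\qquad \Pi_n=C_n\alpha_n^2\alpha_{n+1},\qquad \Pi_{-1}=\mu E_0,\qquad \Pi_M=0 .
$$

The stationary equations are the balances

$$
\Pi_{n-1}=\Pi_n+\nu_nE_n . \tag{8}
$$

Introduce the ratios

$$
w_n=\frac{2E_n}{E_{n-1}},\qquad S_n=\frac{\Pi_n}{\nu_nE_n},\qquad f_n=\frac{\Pi_n}{\Pi_{n-1}}=\frac{S_n}{1+S_n}.
$$

Every $w_M>0$ gives one positive state. Indeed, the last balance fixes $E_M$ and $E_{M-1}$, the preceding ones fix $E_{M-2},\dots,E_0$, and the first fixes $\mu=\nu_0+C_0\alpha_1$. From (7) and (8),

$$
S_M=0,\qquad S_{n-1}=2w_n(1+S_n),\qquad w_n=f_n\sqrt{2/w_{n+1}}\quad(2\le n<M). \tag{9}
$$

For $n=1$ the last formula gives $2w_1$.

We now choose $w_M$, and thereby $\mu$, to meet a matching condition at the cutoff.

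**Lemma 1.** *For every $M\ge6$ there are $w_M\in(0.45,0.5)$ and numbers $r_0,\dots,r_{M-1}>0$, $r_M=0$, such that*

$$
1+r_n=w_n(1+1/r_{n-1})\qquad(1\le n\le M), \tag{10}
$$

$$
r_0^2<f_0,\qquad r_n^2<2f_n\quad(1\le n<M). \tag{11}
$$

*Proof.* Let $w_M\in[0.45,0.5]$. Set $r_1=5/4$ and define the other $r_n$ by (10). The following bounds hold for $n\ge1$, with $2w_1$ in place of $w_1$.

| $M-n$ | $S_n$ | $w_n$ | $r_n$ |
|---|---|---|---|
| 1 | $[0.9,\,1]$ | $[0.998,\,1]$ | $\ge0.89$ |
| 2 | $[3.79,\,4]$ | $[1.118,\,1.133]$ | $[0.977,\,1.118]$ |
| 3 | $[10.7,\,11.4]$ | $[1.215,\,1.230]$ | $[1.151,\,1.301]$ |
| 4 | $[28.4,\,30.6]$ | $[1.231,\,1.243]$ | $[1.149,\,1.297]$ |
| 5 | $[72,\,79]$ | $[1.25,\,1.265]$ | $[1.18,\,1.34]$ |
| $\ge6$ | $\ge182$ | $[1.25,\,1.265]$ | $[1.18,\,1.34]$ |

The first row uses $S_{M-1}=2w_M$ and $w_{M-1}=2\sqrt{S_{M-1}}/(1+S_{M-1})$. The columns for $S_n$ and $w_n$ then follow downward by inserting endpoints in (9). The last row reproduces itself because

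$$
\tfrac{182}{183}\sqrt{2/1.265}>1.25,\qquad \sqrt{2/1.25}<1.265 .
$$

The column for $r_n$ follows upward from (10). The interval $[1.18,1.34]$ reproduces itself because

$$
0.25+1.25/1.34>1.18,\qquad 0.265+1.265/1.18<1.34 .
$$

At $w_M=0.45$ we get $r_M\le0.45(1+1/0.89)-1<0$. At $w_M=0.5$ we have exactly $w_{M-1}=1$ and $w_{M-2}=0.8\sqrt2>1.131$. Then

$$
r_{M-2}>0.131+1.131/1.301>1,\qquad r_M=(r_{M-2}-1)/2>0 .
$$

By continuity, $r_M=0$ at an intermediate value. Fix that value.

For $1\le n\le M-2$, inequality (11) follows from the table. For $n=M-1$ we have $r_{M-1}=w_M/(1-w_M)$ and $f_{M-1}=2w_M/(1+2w_M)$. Thus (11) reads $w_M(1+2w_M)<4(1-w_M)^2$, which holds because $w_M<1/2$. Finally, $1/r_0=2.25/w_1-1>2.5$ and $S_0>72$, so $r_0^2<f_0$. ∎

The table and (9) show that $S_n$ is at least a constant times $2.5^{M-n}$ for $n<M$. Hence $\ln f_n=O(2.5^{\,n-M})$. For $n\ge2$, (9) also gives

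$$
\ln(w_n/2^{1/3})=\ln f_n-\tfrac12\ln(w_{n+1}/2^{1/3}),
$$

so $\ln(w_n/2^{1/3})=O(2^{n-M})$. Since $\Pi_n=C_nE_n^{3/2}(w_{n+1}/2)^{1/2}$, we obtain

$$
\Pi_n=\Pi_{-1}e^{O(2^{n-M})},\qquad E_n=\big(2^{1/3}\Pi_{-1}/C_n\big)^{2/3}e^{O(2^{n-M})} . \tag{12}
$$

The first relation holds for $0\le n<M$ and the second for $1\le n<M$. At the ends, $E_0\asymp E_1$ and $E_M\asymp E_{M-1}$.

### 3.3 Stability

The rotations of this state form a circle $\mathcal C$ of stationary states.

**Lemma 2.** *The linearization of (4) at the state of Lemma 1 has a simple zero eigenvalue, tangent to $\mathcal C$. All other eigenvalues have negative real part.*

*Proof.* We use a standard criterion. Suppose that a real tridiagonal matrix $A$ has $A_{n,n+1}A_{n+1,n}<0$ and a nonpositive diagonal whose last entry is negative. A diagonal similarity makes its off-diagonal part antisymmetric. An eigenvector whose eigenvalue has nonnegative real part must then vanish at the last site, and by recursion everywhere. So $A$ is stable.

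Put $u_n^\pm=\alpha_n(1+x_n^\pm+\mathrm i\phi_n^\pm)$, and take sums and differences over $\pm$. The linearization splits into four blocks. For $n\ge1$,

$$
E_nx_n'=\Pi_{n-1}(2x_{n-1}-x_n)-\Pi_nx_{n+1},
$$

$$
E_n\phi_n'=\Pi_{n-1}(2\phi_{n-1}-\phi_n)+\Pi_n(2\phi_n-\phi_{n+1}). \tag{13}
$$

For $n=0$ the first term on the right is replaced as follows. In the $x$ equation it is $0$ for the sum and $-2\Pi_{-1}x_0$ for the difference. In the $\phi$ equation it is $-2\Pi_{-1}\phi_0$ for the sum and $0$ for the difference.

Both $x$ blocks satisfy the criterion. The $\phi$ blocks do not, since $2\Pi_n-\Pi_{n-1}>0$ wherever the flux is nearly constant. We remove this difficulty by taking weighted differences twice.

Define

$$
p_n=\frac1{1+r_n},\qquad q_n=1-p_n,\qquad H_{n-1}=2^nE_np_n\quad(0\le n\le M),\qquad H_M=0 .
$$

By (10), $H_n=2^nE_nq_n=r_nH_{n-1}$. Put

$$
y_n=\Pi_n(2\phi_n-\phi_{n+1})/H_n\qquad(0\le n<M).
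$$

Put $y_{-1}=-2\Pi_{-1}\phi_0/H_{-1}$ in the sum block and $y_{-1}=0$ in the difference block. Then (13) becomes

$$
\phi_n'=2^n(p_ny_{n-1}+q_ny_n)\qquad(0\le n\le M),
$$

where $q_M=0$. Next set $\sigma_n=y_{n-1}-y_n$, with $y_{-2}=0$. Because $p_n+q_n=1$,

$$
y_n'=G_n(p_n\sigma_n+q_{n+1}\sigma_{n+1}),\qquad G_n=2^{n+1}\Pi_n/H_n\qquad(0\le n<M).
$$

In the sum block this equation also holds for $n=-1$, with $p_{-1}=1$ and $G_{-1}=2\Pi_{-1}/H_{-1}$.

The equations $\sigma_n'=y_{n-1}'-y_n'$ therefore form a tridiagonal system, which closes at $n=M-1$ because $q_M=0$. Opposite off-diagonal entries have product $-G_n^2p_nq_{n+1}<0$. The first diagonal entry is negative. The others are

$$
G_{n-1}q_n-G_np_n=p_nG_{n-1}\big(r_n-G_n/G_{n-1}\big).
$$

Now $G_n/G_{n-1}=2f_n/r_n$ for $n\ge1$, and $G_0/G_{-1}=f_0/r_0$. These entries are thus negative by (11), and the criterion applies.

In the sum block, $\phi\mapsto(\sigma_{-1},\dots,\sigma_{M-1})$ is invertible. In the difference block, $\phi\mapsto(\sigma_0,\dots,\sigma_{M-1})$ is onto, and its kernel is the rotation mode $\phi_n\propto2^n$. ∎

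The sum block for $x$ is invertible, so the positive state persists under small changes of $C_n$, $\nu_n$ and $\mu$. The rotation symmetry persists too. Lemma 2 and (12) therefore hold for the true coefficients (6), for all large $L$ and an open interval of $b$.

### 3.4 From white noise to the stationary state

The origin of (4) is hyperbolic. Its unstable plane is spanned by the states with $u_0^+=\bar u_0^-$ and all other components zero, and the growth rate is $\mu-\nu_0>0$.

**Lemma 3.** *Every nonzero orbit on the unstable manifold of the origin tends to $\mathcal C$.*

*Proof.* The manifold consists of the rotations of one orbit in the invariant subspace $u_n^+=u_n^-=u_n\in\mathbb R$, and we may take $u_0>0$ on this orbit. We adapt the energy method of Ref. [11] to the parametric pump. Put

$$
V=\tfrac12(u_0^2-E_0\ln u_0^2)+\tfrac12\sum_{n\ge1}(u_n-\alpha_n)^2,\qquad u_n=\alpha_n(1+x_n).
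$$

The first term has derivative $-\Pi_0x_1(2x_0+x_0^2)$, which cancels against a part of the term $n=1$. The other cubic terms cancel in pairs. Using (8), we are left with

$$
V'=-\sum_{n=1}^M\Pi_{n-1}x_n^2+\sum_{n=1}^{M-1}\Pi_nx_nx_{n+1}\le-\frac12\sum_{n=1}^M\nu_nE_nx_n^2 .
$$

The sublevel sets of $V$ are compact in $\{u_0>0\}$. On an invariant set with $V'=0$ we have $u_n=\alpha_n$ for $n\ge1$, and the equation for $u_1$ then gives $u_0=\alpha_0$. LaSalle's principle proves the claim. ∎

### 3.5 Proof of the theorem

Take as the unperturbed initial state the point $a=z=0$. It is horizontally uniform, because the change of variables commutes with translations. After the velocities are added, $u=O(\delta^3)$ and $z=O(\delta^6)$. By (5), the bound on $z$ persists as long as $u$ stays bounded.

A pure velocity perturbation has $a_0^+=\bar a_0^-$ to leading order, and $\vartheta_0=\pm\pi/4$ (Appendices B and C). By the assumption on $\mathbf v^\circ$, the unstable component $u_{\rm u}\propto u_0^++\bar u_0^-$ therefore starts at exact order $\delta^3$. Let $u_{\rm s}$ be the orthogonal, stable component. Then

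$$
|u_{\rm u}|'\ge(\mu-\nu_0)|u_{\rm u}|-O(|u|^2+\delta|u|+\delta^4),\qquad |u_{\rm s}|'\le O(|u|^2+\delta|u|+\delta^4).
$$

Choose a cone $|u_{\rm s}|\le{\rm const}\,|u_{\rm u}|$ containing the initial point, and then a small ball about the origin, both independent of $\delta$. Inside the ball these inequalities preserve the cone and make $|u_{\rm u}|$ grow exponentially. The solution first reaches the boundary of the ball at a finite time $\tau_\delta$, and $\tau_\delta\to\infty$ as $\delta\to0$.

Along any sequence $\delta\to0$, a subsequence of $u(\tau_\delta+\cdot)$ converges locally uniformly to a nonzero solution of (4). This solution stays in the ball at all negative times, so it lies on the unstable manifold. By Lemma 3, the true solution therefore enters any prescribed neighborhood of $\mathcal C$ when $\delta$ is small.

By Lemma 2, the flow of (4) halves the distance to $\mathcal C$ in a fixed time within such a neighborhood. During that time the error term adds $O(\delta)$. Iterating, we find that $u$ remains bounded forever, and that eventually

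$$
|u_n^\pm|=\alpha_n+O(\delta).
$$

All displacements are $O(\delta^2)$ throughout, so the contacts never change.

In the original variables, the inactive modes with $K\ne0$ have amplitude $O(\delta^5)$, against $\delta^3$ for the active ones. The time average removes the interference between opposite waves. Hence

$$
\mathcal E(2^n)\simeq\delta^6E_n,\qquad F(2^n)\simeq4\delta^{11}\sum_{m>n}\nu_mE_m=4\delta^{11}\Pi_n,\qquad \varepsilon\simeq4\delta^{11}\Pi_{-1}.
$$

The relative errors are below $2^{-M}$ once $L$ is large and then $\delta$ is small. Equations (6) and (12) now give (a) and (b).

Summing (a) gives the first relation in (c). The second follows from (3) and $\Pi_{-1}\asymp\Pi_{M-1}=\nu_ME_M$.

For (d), put $v_\ell=(\varepsilon\ell/g\delta^2)^{1/3}$. Every increment is bounded by a constant times

$$
\sum_n\mathcal E(2^n)^{1/2}\min(1,k_n\ell)\asymp v_\ell .
$$

Choose $n$ with $1\le k_n\ell\le2$. By Parseval's identity, the mean square increment is at least $8\,\mathcal E(2^n)\sin^2(k_n\ell/2)\asymp v_\ell^2$. The lower bound for $p>2$ follows from Jensen's inequality. For $p<2$ it follows from $|X|^2\le(\sup|X|)^{2-p}|X|^p$. ∎

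## 4. Discussion and Summary

Only the frequencies of the chord are fitted to the bed. Its amplitudes contain no power law. The geometric nonlinearity of the slanted contacts gives a coupling proportional to $k$, and a constant flux then gives $k\,v_k^3\propto\varepsilon$. This is Kolmogorov's mechanism, as proposed in Ref. [2].

The balance of input and dissipation does not by itself fix the exponent. Multiply tone $n$ by $2^{\beta n}$. The last formula in (9) gains a factor $2^{-\beta}$. The inequalities needed in Lemma 1 are strict, and its two recurring intervals are mapped strictly into themselves. For small $|\beta|$ the proof therefore goes through, and it gives the spectrum $k^{-5/3-2\beta/3}$ with constant flux.

The theorem has the following limits.

- It concerns a compressed bed under the drive (2). It does not determine the exponent in the single-tone simulations of Ref. [2], where contacts open and close.
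- The cascade is steady rather than chaotic, and has one spectral line per octave.
- The grains are nearly elastic. The thresholds for $L$ and $\delta$, and the window for $b$, depend on $M$ and are not estimated.
- The uniform vertical breathing of the bed has its own, larger, viscous loss. It belongs to $K=0$ and is not part of $\varepsilon$.

In summary, a bed of identical grains, driven only by a flat lid, can pass from white noise to a stable Kolmogorov cascade of any length without flow. The spectrum, flux, cutoff and velocity increments all follow from Eq. (1), with no closure assumption.

## Appendix A. Sound waves in the compressed bed

Inner products and energies are taken per grain unless stated otherwise. A subscript $Y$ denotes the derivative along the static states as the lid height changes.

**Statics.** Let $J=R-1$, and allow a horizontal spacing $s$. The potential energy of one column is

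$$
W=\tfrac R2(d-s)^2+J\Big(d-\sqrt{s^2/4+h^2}\Big)^2+\tfrac14(Jh-Y)^2 .
$$

Equilibrium requires $W_h=0$. At $s=1$ this gives $Y=Jh-4h(d/\rho-1)$. With $\chi=d/(2\rho^3)$ and $\Lambda=2+J/2$,

$$
W_{ss}=R+J(\tfrac12-\chi h^2),\qquad W_{sh}=J\chi h,\qquad W_{hh}=J(\Lambda-\chi).
$$

Thus $dY/dh=2(\Lambda-\chi)>0$, and at fixed $Y$ we have $h_s=-\chi h/(\Lambda-\chi)$.

**The acoustic branch.** Let $\mathcal D(k)$ be the $2R\times2R$ Hessian acting on waves proportional to $e^{\mathrm ikx}$. By mirror symmetry it is real and symmetric once a factor $\mathrm i$ is taken out of the vertical components. We choose real unit eigenvectors in this representation.

At $(d,h)=(1,\sqrt3/2)$, with all contacts counted as closed, the quadratic energy is a sum of squared bond elongations and squared vertical displacements at the walls. A strip of triangles is infinitesimally rigid, so this energy vanishes only for a horizontal translation. By continuity, nearby beds have a single small eigenvalue $\omega(k)^2$ near $k=0$, which is analytic and even in $k$. All other eigenvalues are bounded below by a positive constant.

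Let $e_k$ be the acoustic mode. Differentiating its equation at $k=0$ shows that its term of order $\mathrm ik$ solves the linearized static problem for unit horizontal strain. Its difference across a bond with vector $\mathbf r$ is therefore

$$
\mathrm ik\,e^{\mathrm ikx}\,\partial_s\mathbf r+O(k^2). \tag{14}
$$

Here $\partial_s\mathbf r=(1,0)$ for horizontal bonds and $(\pm\frac12,h_s)$ for slanted ones. It follows that

$$
Rc^2=W_{ss}-\frac{W_{sh}^2}{W_{hh}}=R+\frac J2-\frac{J\Lambda d\,(\rho^2-1/4)}{2\Lambda\rho^3-d}. \tag{15}
$$

Let $T$ be the third derivative of the potential energy, viewed as a trilinear form. The walls do not contribute to it. A bond whose vector changes by $\mathbf w$ contributes $3d\,w_\parallel w_\perp^2/|\mathbf r|^2$. By (14),

$$
T[e_k,e_k,\bar e_{2k}]=2\mathrm ik^3\big(T_*+O(k)\big),\qquad T_*=\frac{3dJ\,(\frac14+hh_s)(h-h_s)^2}{2R\rho^5}. \tag{16}
$$

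At the unstressed point, $hh_s\ge-3/20$, and the term subtracted in (15) is at most $9J/20$. Hence $c^2>0$ and $T_*>0$ nearby.

**Absence of accidental resonances.** The odd analytic function $\omega(k)$ is not a polynomial. Otherwise $\det(\mathcal D(k)-\omega(k)^2)=0$ would extend to all real $k$, although $\mathcal D(k)$ is bounded.

**Lemma 4.** *Fix $M$ and let $L$ be large. Let $N_0,\dots,N_M$ be integers with $0<\sum|N_n|\le18$. Then $\sum N_n\omega_n$ is neither zero, nor an inactive frequency, nor a sum of two inactive frequencies.*

*Proof.* The sum is $O(\kappa)$. Any inactive mode involved must therefore be acoustic, with $|K|$ bounded independently of $L$. Only finitely many nontrivial relations $\sum_{K\ge1}N'_K\,\omega(K\kappa)=0$ have to be excluded. The coefficient of $\kappa^l$ on the left is $\omega^{(l)}(0)\sum N'_KK^l/l!$. The sum over $K$ is nonzero for all large $l$, and $\omega^{(l)}(0)\ne0$ for infinitely many $l$. So the left side has no small positive zero. ∎

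**Admissible beds.** Write $\omega^2=c^2k^2+Bk^{2l}+\cdots$, where $B$ is the first further coefficient that is not identically zero in $h$. Define

$$
Q=\partial_Y\ln\Big|\frac{T_*}{B\sqrt c}\Big|,\qquad g=\frac{T_*|Q|}{\sqrt2\,c^2}. \tag{17}
$$

A bed is admissible if $B$, $c_Y$ and $Q$ are nonzero.

Only finitely many $h$ fail this test. The Taylor coefficients of the simple eigenvalue $\omega^2$ are rational functions of $(h,\rho)$, by implicit differentiation of the characteristic equation. Hence $c^2$, $B$ and $T_*$ are nonzero rational functions on the irreducible complex conic $\rho^2=h^2+1/4$.

At a nonreal root of $2\Lambda\rho^3=d$ we have $h\ne0$, so $\rho$ is a local coordinate on the conic. By (15), $c^2$ has a simple pole there. The order of $T_*^4/(B^4c^2)$ at that point is then $1$ modulo $4$. Neither function is constant, so each has finitely many critical points.

## Appendix B. The normal form

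While the contacts are unchanged, Eq. (1) is analytic, and at $\eta=0$ it is Hamiltonian. Expand the displacement in orthonormal modes $e_m$ of frequency $\omega_m$:

$$
\xi=\sum_m(2\omega_m)^{-1/2}Z_me_m+{\rm c.c.},\qquad Z_m=\frac{\omega_m\langle e_m,\xi\rangle+\mathrm i\langle e_m,\dot\xi\rangle}{\sqrt{2\omega_m}} .
$$

For the left-moving acoustic modes we use the mirror images $-\bar e_k$. When $\xi=0$, the amplitudes of opposite waves are then complex conjugates.

Write each tone of (2) as $\zeta+\bar\zeta$, with $\dot\zeta=-\mathrm i(\Omega^0+\Delta)\zeta$. Here $\Omega^0$ is $2\omega_0$ or $\omega_{n+1}-2\omega_n$, and $\Delta=O(\delta^4)$. We treat $\Delta$ and $\eta$ as variables of frequency zero. A monomial in the equation for $Z_m$ is *resonant* if its total frequency is $\omega_m$.

Nonresonant monomials are removed by the usual Birkhoff and Poincaré–Dulac substitutions [16]. We remove them from the vector field through total degree five, in this order.

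1. At $\eta=0$, remove the terms of the Hamiltonian that are linear in $Z$, by a shift depending on $(\zeta,\Delta)$. They involve only modes with $K=0$ and are nonresonant by Lemma 4.
2. Normalize the terms quadratic in $Z$ by a linear canonical map. Then normalize the cubic terms, and so on, by canonical maps. Within each degree in $Z$, proceed by increasing degree in $(\zeta,\Delta)$.
3. Apply these maps to the damped system. Remove the nonresonant terms that contain $\eta$ by substitutions that are the identity at $\eta=0$.

Every step respects translations and the mirror symmetry. Call the new amplitudes $(a,z)$. By conservation of wave number, every correction to a mode with $K\ne0$ contains a mode amplitude. This gives the bound on the change of variables in the Proposition. All variables are $O(\delta^2)$, so the remainder is $O(\delta^{12})$, uniformly in time.

**Inactive modes.** By Lemma 4, every resonant term in $\dot z$ contains an inactive factor. If it contains exactly one, that factor is a $z$ and not a $\bar z$. At $\eta=0$ these linear terms come from a Hermitian form in $z$, so they conserve $|z|$.

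Write the viscous force as $-\eta\mathcal L\dot\xi$, where $\mathcal L$ is the Laplacian of the contact graph. Its leading resonant part is $-\eta/2$ times the compression of $\mathcal L$ to each eigenspace of the Hessian. The kernel of $\mathcal L$ consists of translations. The horizontal one has been removed. The vertical one is not an eigenvector when $R\ge3$, because it produces a force only on the outer rows. So each compression is positive definite, and for some $\lambda>0$

$$
\frac{d|z|}{dt}\le-2\lambda\delta^5|z|+O\big(\delta^7|z|+|z|^2+\delta^{12}\big).
$$

This proves (5).

**Active modes.** By Lemma 4, no resonant term in $\dot a$ has exactly one inactive factor. Terms with two or more are $O(\delta^{12})$. Each remaining term contains an active factor, by conservation of wave number.

Count powers of $\delta$: three for $a$, two for a chord tone $\zeta_n$, four for $\Delta$, and five for $\eta$ and for the pump $\zeta_p$. Terms of order nine or more are $O(\delta^6|a|)$. The resonant terms of order at most eight are the damping $-\eta\nu_na_n^\pm$, with $\nu_n=\frac12\langle e_{k_n},\mathcal Le_{k_n}\rangle$, and the terms $-\mathrm i\,\partial\mathcal H/\partial\bar a$, where

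$$
\mathcal H=\sum_{n,\pm}\tilde\omega_n|a_n^\pm|^2+\Big[P\bar\zeta_p\,a_0^+a_0^-+\sum_{n<M,\pm}\Gamma_n\zeta_n(a_n^\pm)^2\,\bar a_{n+1}^\pm+{\rm c.c.}\Big]. \tag{18}
$$

To see that this list is complete, note first that a quadratic term must be $|a_n^\pm|^2$, $a_n^+a_n^-$ or a conjugate. By Lemma 4, the former combines at this order only with $|\zeta_m|^2$, and the latter only with the pump, for $n=0$. The products $|\zeta_m|^2$ give the shift $\tilde\omega_n-\omega_n$. Their coefficients do not involve $\Delta$, so the choice of frequencies in (2) is not circular.

In a cubic term, three signed powers of two must sum to zero, which forces the indices $(n,n,n+1)$. Chord frequencies are $O(\kappa^3)$, so the three waves must travel the same way. Lemma 4 then selects the factor $\zeta_n$.

Now pass to the variables $u$, choosing the phases $\vartheta_0,\vartheta_1,\dots$ in turn to make the coefficients positive. We obtain (4), with the stated error and with

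$$
\mu=\frac{b|P|}2,\qquad C_n=\frac{|\Gamma_n|}{\sqrt{2ck_n}}\quad(1\le n<M). \tag{19}
$$

For $C_0$ there is a further factor $1/2$.

## Appendix C. The coefficients

By (14), $\nu_n\sim\gamma k_n^2/2$ with $\gamma=1+2J(\frac14+h_s^2)/R$.

Consider one tone $\zeta$ of small frequency $\Omega$, and let $X$ be the static configuration. The uniform modes have frequencies bounded away from zero. To first order, the shift in step 1 is therefore $(\zeta+\bar\zeta)(X_Y+O(\Omega^2))$. It changes $T$ by $(\zeta+\bar\zeta)(T_Y+O(\Omega^2))$ and the Hessian by $(\zeta+\bar\zeta)\mathcal D_1$, where $\mathcal D_1=\mathcal D_Y+O(\Omega^2)$. For an active mode $e$ of frequency $\omega$, (14) gives

$$
\langle e,\mathcal D_1e\rangle=2\omega\omega_Y+O(\kappa^2\Omega^2). \tag{20}
$$

For the pump, $P=-\langle e_{k_0},\mathcal D_1e_{k_0}\rangle/2\omega_0\sim-c_Y\kappa$. This is real and nonzero. Hence $\mu>0$, and we may take $\vartheta_0=\pm\pi/4$.

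For a chord tone, $\Omega=O(\kappa^3)$. To first order in $\zeta$, the linear map of step 2 replaces each active mode by the corresponding solution of the modulated linear equation,

$$
(2\omega)^{-1/2}e^{-\mathrm i\omega t}\,(e+\zeta\psi_++\bar\zeta\psi_-),\qquad[\mathcal D-(\omega\pm\Omega)^2]\psi_\pm=-\mathcal D_1e .
$$

We solve along $e$ with (20), and perpendicular to $e$ with the spectral gap:

$$
\psi_\pm=\Big(\pm\frac{\omega_Y}\Omega-\frac{\omega_Y}{2\omega}+O(\kappa^2)\Big)e+e_Y+O(\kappa^4). \tag{21}
$$

The later substitutions do not alter the resonant cubic terms. Indeed, the quadratic Hamiltonian is by then resonant, and its bracket with a nonresonant generator is nonresonant.

Thus $\Gamma_n$ is found by inserting (21) in the cubic energy $\frac16T[\xi,\xi,\xi]$. Put $T_n=T[e_{k_n},e_{k_n},\bar e_{k_{n+1}}]$ and $\Omega=\omega_{n+1}-2\omega_n$. Collecting the coefficient of $\zeta_na_n^2\bar a_{n+1}$ gives

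$$
\begin{aligned}
4\omega_n\sqrt{2\omega_{n+1}}\;\Gamma_n
&=\partial_YT_n+T_n\Big[\frac{2\partial_Y\omega_n-\partial_Y\omega_{n+1}}\Omega-\frac{\partial_Y\omega_n}{\omega_n}-\frac{\partial_Y\omega_{n+1}}{2\omega_{n+1}}\Big]+O(\kappa^4)\\
&=T_n\,\partial_Y\ln\Big|\frac{T_n}{\Omega\,\omega_n\sqrt{\omega_{n+1}}}\Big|+O(\kappa^4).
\end{aligned}
$$

Here $\Omega=(B/2c)(2^{2l-1}-2)\,k_n^{2l-1}(1+O(\kappa^2))$. This expansion and (16) are analytic in $Y$ and may be differentiated. The logarithmic derivative therefore tends to $Q$ for every $n$, and

$$
|\Gamma_n|\sim\frac{T_*|Q|}{4c^{3/2}}\,k_n^{3/2}.
$$

With (17) and (19), this gives (6) and completes the proof of the Proposition. ∎
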